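\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\expit}{expit}

\begin{document}

\title{A Short Proof of Asymptotic Normality for\\ Causal Effect Estimators in a Social Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
We give a short, self-contained proof of the theorem of Ogburn, Sofrygin, D\'iaz and van der Laan that a targeted estimator computed from one network of $n$ nodes is asymptotically normal when the maximum degree $K$ satisfies $K^2/n\to0$. One elementary bound on a moment generating function yields both the central limit theorem and the control of the estimated nuisance functions. The original argument treats observations more than two ties apart as independent. We make this a hypothesis, and show that the theorem as printed, which omits it, is false. With only the printed assumptions on dependence, our proof works when $K^6/n\to0$, and this exponent cannot be lowered.

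\section{Introduction}

When all subjects in a study belong to one social network, there are no independent replicates on which to base inference about causal effects. Van der Laan (2014) constructed a targeted minimum loss-based estimator (TMLE) for such data and proved it asymptotically normal when degrees are bounded. Theorem 1 of Ogburn, Sofrygin, D\'iaz and van der Laan (2024; hereafter OSDV) extends this conclusion to growing degrees and to latent dependence between nearby nodes, and later methods rest on it (e.g.\ Balkus et al., 2024).

The proof in OSDV has many stages. It splits the influence function into three orthogonal parts and applies Stein's method to each, first on regular networks and then after deleting ties. It then turns conditional limits into marginal ones and recombines the parts. For the effect of estimating the nuisance functions it refers to Orlicz norm and counting arguments in van der Laan (2014). The shortest alternative we know of works with the dependency graph of the observations, as Emmenegger et al.\ (2025) do for a cross-fitted estimator. That route still needs two separate theorems: a normal approximation by Stein's method (Ross, 2011; see Janisch, 2026, for a sharp form), and an exponential inequality such as the one Janson (2004) proved by graph coloring. Lee and Song (2019) develop empirical process theory along these lines.

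We replace both theorems by one inequality, Lemma 1 in the Appendix, which is proved in a few lines by using one identity twice. Its error term is a minimum of two quantities. One of them gives the central limit theorem and the other gives the sub-Gaussian bound needed for the nuisance functions. There is no Stein equation, coloring, orthogonal decomposition or conditional limit, and irregular degrees need no separate treatment. The only limit theorem quoted is the continuity theorem for moment generating functions.

The ingredients are classical. Deleting the neighborhood of one node and then of a pair goes back to Stein (1972) and Barbour et al.\ (1989). Tikhomirov (1980) applied such arguments to characteristic functions, and Chatterjee (2007) and Rai\v{c} (2007) to moment generating functions. For small arguments, and in terms of the largest neighborhood, a bound like ours also follows from the cumulant estimates of F\'eray et al.\ (2016). The expansion of the estimator is that of van der Laan (2014), and chaining is due to Dudley (1967). Our contribution is to reduce the proof to one elementary inequality, and to determine by examples what the theorem must assume about dependence.

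\section{Background and setting}

\subsection{Motivating example}\label{sec:example}

Arrange $p^2$ \emph{core} nodes in a square, and tie two of them when they share a row or a column. Attach $p$ further nodes to each core node, with no other ties. There are $n=p^2+p^3$ nodes and every degree is below $3p$, so the squared maximum degree is $o(n)$. Give all core nodes the same covariate, a fair coin $Z\in\{0,1\}$, and give the other nodes independent fair coins. Any two core nodes are within two ties of each other, so covariates further apart than that are independent.

Now let each node respond to the covariate of the core node nearest to it: given the covariates, the outcomes are independent Bernoulli variables with mean $(1+Z)/3$. The average outcome has expectation $1/2$, but it converges to $1/3$ or $2/3$. Local dependence among covariates has become global dependence among outcomes. We must therefore distinguish the dependence of the inputs to a model from the dependence of the observations.

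\subsection{Networks and asymptotic framework}

For each $n$ we fix an undirected network with adjacency matrix $\mathbf A$, where $A_{ii}=1$, and write $K=K_{max,n}=\max_i\sum_jA_{ij}$. Distance is the number of ties on a shortest path. A family of random variables indexed by the nodes has \emph{range $r$} if the subfamilies on any two sets of nodes at distance greater than $r$ are independent. Given $r$, let $D_i$ be the set of nodes within distance $r$ of $i$, and let $d_i=|D_i|$. Then $1\le d_i\le K^r$, and $j\in D_i$ exactly when $i\in D_j$.

\section{Methods}

We keep the model, the estimator and the assumption labels of OSDV. As there, all variables are discrete.

\subsection{Structural equation model}

Node $i$ has covariates $C_i$, an exposure $X_i$ and a bounded outcome $Y_i$, scaled to lie in $[0,1]$. For known summaries $W_i=s_{C,i}(\{C_j:A_{ij}=1\})$ and $V_i=s_{X,i}(\{X_j:A_{ij}=1\})$,
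\begin{equation}
C_i=f_C(\varepsilon_{C_i}),\qquad X_i=f_X(W_i,\varepsilon_{X_i}),\qquad Y_i=f_Y(V_i,W_i,\varepsilon_{Y_i}).\tag{A6}
\end{equation}
Degrees may be included in $C_i$ and $W_i$. The errors satisfy three assumptions.
\begin{description}
\item[(A1)] The three vectors $\varepsilon_C$, $\varepsilon_X$, $\varepsilon_Y$ are mutually independent.
\item[(A2)] Each of $\varepsilon_X$ and $\varepsilon_Y$ has identically distributed coordinates and range two.
\item[(A3)] The same is true of $\varepsilon_C$.
\end{description}
OSDV write (A2) and (A3) for pairs of nodes but use them for sets, as we do. Pairwise independence would not suffice even without ties: for independent random signs $\alpha_j,\beta_k$, the standardized sum of the $p^2$ products $\alpha_j\beta_k$, $j,k\le p$, tends to a product of two normal variables.

By (A1) and (A2), $E[Y_i\mid\mathbf X,\mathbf C]=m(V_i,W_i)$, where $m(v,w)=Ef_Y(v,w,\varepsilon_{Y_1})$.

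\subsection{Estimand and estimation}

An intervention replaces $V_i$ by $V_i^*$. We allow any intervention for which $q_i(v)=P(V_i^*=v\mid\mathbf C)$ is a known function of the covariates within two ties of $i$. It may be static, dynamic or stochastic; in the static case $q_i$ is a fixed point mass. Define
\[
\bar h(v,w)=\frac1n\sum_iP(V_i=v,W_i=w),\qquad \bar h^*(v,w)=\frac1n\sum_iP(V_i^*=v,W_i=w).
\]
From the positivity assumption (A7) we need only that $\bar h>0$ wherever $\bar h^*>0$. Thus $\bar h^*=H\bar h$ with $H=\bar h^*/\bar h$, where $0/0=0$. The expected average potential outcome is identified by
\[
\psi_n=\sum_{v,w}m(v,w)\bar h^*(v,w).
\]

We call $O_i=(q_i,V_i,W_i,Y_i)$ the $i$th \emph{observation}. For a candidate value $\theta=(\tilde m,\tilde H)$ of the nuisance pair $\theta_0=(m,H)$, put
\[
f_i(\theta)=\sum_vq_i(v)\,\tilde m(v,W_i)+\tilde H(V_i,W_i)\{Y_i-\tilde m(V_i,W_i)\}.
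\]
This is a function of $O_i$, and $n^{-1}\sum_if_i(\theta_0)-\psi_n$ is the averaged influence function of OSDV.

The TMLE updates an initial estimate of $m$ by fitting an intercept on the logit scale, with estimated weights $\hat H(V_i,W_i)$. Writing $\hat m$ for the updated estimate, it reports $\hat\psi_n=n^{-1}\sum_i\sum_vq_i(v)\hat m(v,W_i)$. The score equation for the intercept is $\sum_i\hat H(V_i,W_i)\{Y_i-\hat m(V_i,W_i)\}=0$, so
\begin{equation}\label{eq:est}
\hat\psi_n=\frac1n\sum_if_i(\hat\theta),\qquad\hat\theta=(\hat m,\hat H).
\end{equation}
We use nothing else about the algorithm. Our results therefore also cover the estimating equation estimator, which is defined by \eqref{eq:est}.

\subsection{Asymptotic normality}\label{sec:normal}

As in OSDV, $C_n$ denotes a deterministic rate rather than a covariate, and $\sigma^2$ is the asymptotic variance of the influence function, that is, the limit of
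\[
\sigma_n^2=C_n\Var\Big\{\frac1n\sum_if_i(\theta_0)\Big\}.
\]

\begin{theorem}\label{thm:main}
Suppose that the observations have range $r$ and that $K^r/n\to0$. Let $C_n=n/K^r$, or more generally let $C_n\ge n/K^r$ satisfy
\begin{equation}\label{eq:rate}
C_n\sum_id_i\le n^2\qquad\text{and}\qquad C_n^{3/2}\sum_id_i^2=o(n^3).
\end{equation}
Under (A1)--(A3), (A6), (A7) and the regularity conditions in the Appendix,
\[
\sqrt{C_n}\,(\hat\psi_n-\psi_n)\overset{d}{\longrightarrow}N(0,\sigma^2),
\]
where $\sigma^2$ is finite and $n/K^r\le C_n\le n$.
\end{theorem}

The proof is in the Appendix. The case $r=2$ is the theorem of OSDV, with the same growth condition, range of rates and conditions on the nuisance estimators. Range two is our formulation of the independence on which their argument relies. Their Appendix takes the nodes within two ties as dependency neighborhoods for each part of the influence function, and their Section 4.4 names independence of more distant outcomes as a requirement of the method. It holds, for example, for a static intervention when covariates are independent, exposures are independently randomized, and outcome errors have latent dependence as in (A2).

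\emph{Without such a hypothesis the printed statement is false.} In Section \ref{sec:example}, take $W_i=Z$ to be the covariate of the nearest core node. Add independent fair coins $X_i=V_i$, and intervene to set every exposure to 1. Assumptions (A1)--(A3), (A6) and (A7) hold, with $m(v,w)=(1+w)/3$, $H(v,w)=2v$ and $\psi_n=1/2$. Start the TMLE at the true nuisance functions. The fitted intercept tends to zero in probability, the nuisance class is finite dimensional, and the weights are exact. Hence every regularity condition listed by OSDV holds. Yet $\hat\psi_n$ is the mean outcome of the exposed nodes, so $|\hat\psi_n-\psi_n|\to1/6$ in probability.

What (A1)--(A3) do imply is range six. Each $O_i$ is a function of the errors within two ties of $i$, and if two sets of nodes are more than six ties apart, then the errors involved are more than two ties apart. So Theorem \ref{thm:main} with $r=6$ needs no added assumption on dependence.

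Condition \eqref{eq:rate} allows rates faster than $n/K^r$ when degrees are unequal. At $C_n=n^2/\sum_id_i$, its second half says exactly that the Stein bound $\sum_id_i^2/(\sum_id_i)^{3/2}$ of OSDV tends to zero. This is not automatic. In Section \ref{sec:example}, keep only the ties within the core and make covariates and exposures constant. Let the core nodes share one fair coin as their outcome, and give the other nodes independent ones. The observations have range two and $\hat\psi_n$ is the average outcome, but at this rate the limit is uniform on $\{-1/2,1/2\}$.

\section{Extensions}\label{sec:ext}

Two further results describe what happens when range two is not assumed. Neither is used in the proof of Theorem \ref{thm:main}.

\subsection{Independent covariate and exposure errors}

If exposures respond to the covariates of alters, the observations need not have range two even when all errors are independent. The condition $K^2/n\to0$ is nevertheless enough. The next result covers the independent errors of assumptions (A4) and (A5) in OSDV, and also allows latent dependence among outcomes.

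\begin{proposition}\label{prop:direct}
Suppose that $\varepsilon_C$ and $\varepsilon_X$ have independent coordinates, that each $q_i$ is a function of $W_i$ (as for a static intervention), and that $K^2/n\to0$. Under (A1)--(A3), (A6), (A7) and the regularity conditions, the conclusion of Theorem \ref{thm:main} holds with $r=2$ and $C_n=n/K^2$.
\end{proposition}

\subsection{Latent dependence at its worst}

Under (A1)--(A3) alone, no condition $K^s/n\to0$ with $s<6$ suffices, whatever the rate.

\begin{proposition}\label{prop:six}
There is a sequence of networks, models and stochastic interventions satisfying (A1)--(A3), (A6) and (A7), with $K^6/n$ bounded, that has the following property. For every $C_n\to\infty$, some nuisance estimators meet all the regularity conditions and give $\sqrt{C_n}\,|\hat\psi_n-\psi_n|\to\infty$.
\end{proposition}

\section{Conclusion}

Asymptotic normality of the network TMLE follows from an exact expansion and one bound on a moment generating function. How fast the degree may grow depends on how far dependence extends among the observations, and transmission along ties can carry it further than it extends among the errors. Applications of the theorem should check this for the summary functions in use.

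\appendix
\bigskip
\begin{center}\textbf{\Large Appendix}\end{center}

\part{Proof of Theorem 1}

\section{Regularity conditions}

For a pair $\theta$ of functions of $(v,w)$, let $\|\theta\|$ be the larger of their supremum norms. Let $\mathcal F$ be a fixed class of pairs containing $\hat\theta$ with probability one, and let $N(\epsilon)$ be the least number of balls of radius $\epsilon$ that cover it.
\begin{description}
\item[Uniform consistency:] $\|\hat\theta-\theta_0\|\to0$ in probability.
\item[Bounded entropy integral:] $\int_0^\eta\sqrt{\log N(\epsilon)}\,d\epsilon<\infty$ for some $\eta>0$.
\item[Universal bound and positivity:] $\theta_0$ and all members of $\mathcal F$ have norm at most a constant $M$.
\item[Rate of the second order term:] $R(\hat\theta)=o_P(C_n^{-1/2})$, where
\[
R(\tilde m,\tilde H)=-\sum_{v,w}\{(\tilde H-H)(\tilde m-m)\bar h\}(v,w).
\]
\item[Existence of the asymptotic variance:] $\sigma_n^2$ has a limit $\sigma^2$, possibly zero.
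\end{description}
The first four conditions are on the list of OSDV. The last is implicit in their definition of $\sigma^2$, and they use stabilization of the variance in proving their first lemma. We show below that $\sigma_n^2$ is bounded. If its convergence is not assumed, the theorem holds along each subsequence on which it converges. In particular $\sqrt{C_n}(\hat\psi_n-\psi_n)/\sigma_n$ tends to $N(0,1)$ whenever $\liminf\sigma_n>0$.

\section{Overview of the proof}

The choice $C_n=n/K^r$ satisfies \eqref{eq:rate}, because $d_i\le K^r$ gives $C_n\sum_id_i\le n^2$ and $C_n^{3/2}\sum_id_i^2\le n^3(K^r/n)^{1/2}$. Also, \eqref{eq:rate} forces $C_n\le n$, because $d_i\ge1$. With $a=\sqrt{C_n}/n$, condition \eqref{eq:rate} reads
\begin{equation}\label{eq:a}
a^2\sum_id_i\le1,\qquad a^3\sum_id_i^2\to0.
\end{equation}
Below, $c$ denotes constants depending only on $M$. For pairs of norm at most $M$,
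\begin{equation}\label{eq:lip}
|f_i(\theta)|\le c,\qquad|f_i(\theta)-f_i(\theta')|\le c\,\|\theta-\theta'\|.
\end{equation}

For nonrandom $\theta=(\tilde m,\tilde H)$, define $G(\theta)=a\sum_i\{f_i(\theta)-Ef_i(\theta)\}$. Since $E[Y_i\mid V_i,W_i]=m(V_i,W_i)$ and $\bar h^*=H\bar h$,
\[
\frac1n\sum_iEf_i(\theta)=\sum_{v,w}\{\tilde mH+\tilde H(m-\tilde m)\}\bar h=\psi_n+R(\theta).
\]
Together with \eqref{eq:est}, this gives the exact expansion
\begin{equation}\label{eq:expand}
\sqrt{C_n}\,(\hat\psi_n-\psi_n)=G(\theta_0)+\{G(\hat\theta)-G(\theta_0)\}+\sqrt{C_n}\,R(\hat\theta).
\end{equation}
The last term is $o_P(1)$ by assumption. It remains to show that the first tends to $N(0,\sigma^2)$ and that the second is $o_P(1)$. Both facts come from the following lemma.

\section{One inequality, and the first order term}

\begin{lemma}\label{lem:mgf}
Let $U_1,\dots,U_n$ have range $r$, with $EU_i=0$ and $|U_i|\le1$, and let $S=\sum_iU_i$. For every real $\lambda$,
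\[
\Big|\log Ee^{\lambda S}-\tfrac12\lambda^2\Var S\Big|\le6\lambda^2\sum_id_i\min(1,|\lambda|d_i).
\]
\end{lemma}

\begin{proof}
We have $\Var S=\sum_i\sum_{j\in D_i}E[U_iU_j]$. Discarding a term with $|\lambda|d_i>1$ therefore changes $\frac12\lambda^2\Var S$ by at most $\lambda^2d_i$. It changes $\lambda S$, and hence $\log Ee^{\lambda S}$, by at most $|\lambda|\le\lambda^2d_i$. So we may restrict all sums to nodes with $|\lambda|d_i\le1$ and prove the bound $6|\lambda|^3\sum_id_i^2$.

For $|t|\le|\lambda|$, write $E_tF=E[Fe^{tS}]/Ee^{tS}$. Let $F$ be a bounded function of $(U_i,U_j)$, and let $T=\sum_{k\in D_i\cup D_j}U_k$. Then $F$ is independent of $S-T$, so $E_t[(F-EF)e^{-tT}]=0$. Equivalently,
\begin{equation}\label{eq:key}
E_tF-EF=E_t\big[(F-EF)(1-e^{-tT})\big].
\end{equation}
Apply \eqref{eq:key} with $j=i$ and $F=U_i$, using $|1-e^{-x}-x|\le x^2$ for $|x|\le1$. Apply it again with $F=U_iU_j$, using $|1-e^{-x}|\le4|x|$ for $|x|\le2$. The results are
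\[
\Big|E_tU_i-t\sum_{j\in D_i}E_t[U_iU_j]\Big|\le t^2d_i^2,\qquad
\big|E_t[U_iU_j]-E[U_iU_j]\big|\le8|t|(d_i+d_j).
\]
By symmetry $\sum_i\sum_{j\in D_i}(d_i+d_j)\le2\sum_id_i^2$, so summing gives
\[
|E_tS-t\Var S|\le17\,t^2\sum_id_i^2.
\]
Since $E_tS$ is the derivative of $\log Ee^{tS}$, integrating from $0$ to $\lambda$ finishes the proof.
\end{proof}

Now let $S=a\sum_i\{g_i(O_i)-Eg_i(O_i)\}$, for any functions with $|g_i|\le b$. By \eqref{eq:a}, $\Var S\le a^2b^2\sum_id_i\le b^2$. Apply the lemma to $U_i=(g_i-Eg_i)/(2b)$, with $2ab\lambda$ in place of $\lambda$. The two terms of the minimum give, for every real $\lambda$,
\begin{align}
\log Ee^{\lambda S}&\le25\,b^2\lambda^2,\label{eq:sub}\\
\Big|\log Ee^{\lambda S}-\tfrac12\lambda^2\Var S\Big|&\le48\,b^3|\lambda|^3\,a^3\sum_id_i^2.\label{eq:clt}
\end{align}

Take $g_i=f_i(\theta_0)$, so that $S=G(\theta_0)$ and $\sigma_n^2=\Var S\le c$. Thus $\sigma^2$ is finite. By \eqref{eq:a} and \eqref{eq:clt}, $Ee^{\lambda G(\theta_0)}\to e^{\lambda^2\sigma^2/2}$ for every real $\lambda$. Pointwise convergence of moment generating functions to that of a given law implies convergence in distribution to that law (Curtiss, 1942). Hence $G(\theta_0)\overset{d}{\to}N(0,\sigma^2)$.

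\section{The estimated nuisance functions}\label{sec:chain}

Suppose that $S_1,\dots,S_L$ satisfy \eqref{eq:sub}. For $\lambda>0$, Jensen's inequality gives
\[
\lambda E\max_l|S_l|\le\log\sum_lE\big[e^{\lambda S_l}+e^{-\lambda S_l}\big]\le\log(2L)+25\,b^2\lambda^2.
\]
Taking $\lambda=\sqrt{\log(2L)}/b$ yields
\begin{equation}\label{eq:max}
E\max_l|S_l|\le26\,b\sqrt{\log(2L)}.
\end{equation}

Fix $0<\delta\le\eta$ and put $\epsilon_k=2^{-k}\delta$. For each $k\ge1$, cover $\mathcal F$ by $N(\epsilon_k)$ balls of radius $\epsilon_k$. By truncation we may take the centers to have norm at most $M$. For $\theta\in\mathcal F$ with $\|\theta-\theta_0\|\le\delta$, let $\theta_k$ be the center of a ball of the $k$th cover containing $\theta$. By \eqref{eq:lip}, $G(\theta_k)\to G(\theta)$ as $k\to\infty$, so
\[
G(\theta)-G(\theta_0)=\sum_{k\ge1}\{G(\theta_k)-G(\theta_{k-1})\}.
\]
As $\theta$ varies, the pair $(\theta_k,\theta_{k-1})$ takes at most $N(\epsilon_k)^2$ values, and always $\|\theta_k-\theta_{k-1}\|\le3\epsilon_k$. Let $Q_k$ be the maximum of $|G(\theta_k)-G(\theta_{k-1})|$ over these values. By \eqref{eq:lip}, each such increment satisfies \eqref{eq:sub} with $b=c\,\epsilon_k$. Then \eqref{eq:max} and the monotonicity of $N$ give
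\[
E\sum_{k\ge1}Q_k\le c\sum_{k\ge1}\epsilon_k\sqrt{\log(2N(\epsilon_k))}\le c\int_0^\delta\sqrt{\log(2N(\epsilon))}\,d\epsilon.
\]
By Markov's inequality, for every $u>0$,
\[
P\big(|G(\hat\theta)-G(\theta_0)|>u\big)\le P\big(\|\hat\theta-\theta_0\|>\delta\big)+\frac cu\int_0^\delta\sqrt{\log(2N(\epsilon))}\,d\epsilon.
\]
Let $n\to\infty$ and then $\delta\to0$. The middle term of \eqref{eq:expand} is $o_P(1)$, and Theorem \ref{thm:main} is proved. \qed

\part{Proofs of the extensions}

\section{Proof of Proposition \ref{prop:direct}}

Let $F_1,\dots,F_L$ be bounded functions of a family of independent variables, each of which enters at most $k$ of the functions. The generalized H\"older inequality of Finner (1992) states that $E\prod_le^{F_l}\le\prod_l(Ee^{kF_l})^{1/k}$. If $|F_l|\le b$, then $Ee^{t(F_l-EF_l)}\le e^{t^2b^2/2}$ for all $t$ (Hoeffding, 1963). Therefore
\begin{equation}\label{eq:read}
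\log E\exp\Big\{\lambda\sum_l(F_l-EF_l)\Big\}\le\tfrac12Lkb^2\lambda^2,\qquad\Var\sum_lF_l\le Lkb^2,
\end{equation}
where the second bound follows from the first as $\lambda\to0$. Bounds of this kind are well known; see Gavinsky et al.\ (2015).

Define $D_i$ with $r=2$. Then $a^2=1/(nK^2)$ and \eqref{eq:a} holds. The pairs $\xi_j=(\varepsilon_{C_j},\varepsilon_{X_j})$ are independent, and $(q_i,V_i,W_i)$ is a function of $\{\xi_j:j\in D_i\}$. For $S$ as in \eqref{eq:sub}, write $S_1=E[S\mid\xi]$ and $S_2=S-S_1$. Given $\xi$, each $O_i$ is a function of $\varepsilon_{Y_i}$, so the observations have range two. Hence \eqref{eq:sub} and \eqref{eq:clt} hold conditionally for $S_2$. By \eqref{eq:read} with $L=n$ and $k=K^2$, we have $\log Ee^{\lambda S_1}\le b^2\lambda^2/2$. Thus \eqref{eq:sub} holds for $S$ with 26 in place of 25, and Section \ref{sec:chain} applies with only the constants changed.

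It remains to treat $S=G(\theta_0)$. Here $E[f_i(\theta_0)\mid\xi]=\sum_vq_i(v)m(v,W_i)$ is a function of $W_i$. The $W_i$ have range two, so \eqref{eq:clt} holds for $S_1$. The conditional variance
\[
\tau^2=\Var(S_2\mid\xi)=a^2\sum_i\sum_{j\in D_i}\Cov\{f_i(\theta_0),f_j(\theta_0)\mid\xi\}
\]
is at most $c$. It has at most $nK^2$ terms, and each coordinate of $\xi$ enters at most $2K^4$ of them. So \eqref{eq:read} gives $\Var(\tau^2)\le c\,a^4nK^6=cK^2/n\to0$. For fixed $\lambda$ it follows that
\[
Ee^{\lambda S}=\{1+o(1)\}\,Ee^{\lambda S_1+\lambda^2\tau^2/2}
=e^{\lambda^2E\tau^2/2}\,Ee^{\lambda S_1}+o(1)
=e^{\lambda^2(E\tau^2+\Var S_1)/2}+o(1).
\]
The middle step uses the Cauchy--Schwarz inequality and the boundedness of $Ee^{2\lambda S_1}$. Since $E\tau^2+\Var S_1=\sigma_n^2$, we obtain $G(\theta_0)\overset{d}{\to}N(0,\sigma^2)$, and \eqref{eq:expand} completes the proof. \qed

\section{Proof of Proposition \ref{prop:six}}

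We use the standard device of sharing a secret bit by parity. Take the nodes to be $\{1,\dots,p\}^6$, tied when they differ in one coordinate. Then $n=p^6$, $K=6p-5$, and the diameter is six. Let $B_i$ be the ball of radius two about $i$. Toss a fair coin $Z$. Given $Z$, and independently for each $i$, draw bits $(s_{ij})_{j\in B_i}$ uniformly subject to having parity $Z$. Given $Z$, any proper subset of the bits for $i$ is uniformly distributed. Set $C_j=\varepsilon_{C_j}=(s_{ij})_{i\in B_j}$. These strings are uniform and of equal length, hence identically distributed.

To check that they have range two, let $I$ and $J$ be sets of nodes at distance greater than two. Any two of the balls are within distance two of each other, so one of the sets, say $J$, contains no ball. Balls are connected and no tie joins $I$ to $J$, so a ball that meets $J$ cannot lie inside $I\cup J$. Thus the bits held in $J$ are uniform given $Z$ and the bits held in $I$. This proves (A3).

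Let $W_j$ list the covariates of $j$ and its alters, and put $X_j=W_j$ and $Y_j=1/2$. Let $V_i$ be the parity of $(s_{ij})_{j\in B_i}$, which can be read from the exposures of $i$ and its alters. Then $V_i=Z$ for every $i$. A node and its alters are too few to contain a ball, so $W_i$ is independent of $Z$. Intervene by replacing $\mathbf X$ with an independent copy. Then $q_i(0)=q_i(1)=1/2$, (A7) holds, $H=1$, $\psi_n=1/2$ and $\sigma_n^2=0$.

Given $C_n\to\infty$, put $\delta_n=C_n^{-1/4}$. Use the exact weights $\hat H=1$ and the initial estimate $\expit(\delta_nv)$ of $m$, where $\expit x=1/(1+e^{-x})$. The update is $\hat m(v,w)=\expit\{\delta_n(v-Z)\}$. It is uniformly consistent and lies in a bounded two-dimensional class, and $R(\hat\theta)=0$. All the regularity conditions therefore hold. However, $|\hat\psi_n-\psi_n|=\frac12(\expit\delta_n-\frac12)\sim\delta_n/8$, and so $\sqrt{C_n}\,|\hat\psi_n-\psi_n|\to\infty$. \qed

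\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Balkus, S. V., Delaney, S. W., and Hejazi, N. S. (2024). The causal effects of modified treatment policies under network interference. arXiv:2412.02105.

Barbour, A. D., Karo\'nski, M., and Ruci\'nski, A. (1989). A central limit theorem for decomposable random variables with applications to random graphs. \emph{J. Combin. Theory Ser. B} 47, 125--145.

Chatterjee, S. (2007). Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138, 305--321.

Curtiss, J. H. (1942). A note on the theory of moment generating functions. \emph{Ann. Math. Statist.} 13, 430--433.

Dudley, R. M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.} 1, 290--330.

Emmenegger, C., Spohn, M.-L., Elmer, T., and B\"uhlmann, P. (2025). Treatment effect estimation with observational network data using machine learning. \emph{J. Causal Inference} 13, 20230082.

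F\'eray, V., M\'eliot, P.-L., and Nikeghbali, A. (2016). \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer.

Finner, H. (1992). A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1893--1901.

Gavinsky, D., Lovett, S., Saks, M., and Srinivasan, S. (2015). A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47, 99--108.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

Janisch, M. (2026). A truncated-moment Berry--Esseen bound for dependency graphs. arXiv:2611.36519.

Janson, S. (2004). Large deviations for sums of partly dependent random variables. \emph{Random Structures Algorithms} 24, 234--248.

Lee, J. H., and Song, K. (2019). Stable limit theorems for empirical processes under conditional neighborhood dependence. \emph{Bernoulli} 25, 1189--1224.

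Ogburn, E. L., Sofrygin, O., D\'iaz, I., and van der Laan, M. J. (2024). Causal inference for social network data. \emph{J. Amer. Statist. Assoc.} 119, 597--611. We refer throughout to the text of arXiv:1705.08527.

Rai\v{c}, M. (2007). CLT-related large deviation bounds based on Stein's method. \emph{Adv. in Appl. Probab.} 39, 731--752.

Ross, N. (2011). Fundamentals of Stein's method. \emph{Probab. Surv.} 8, 210--293.

Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} 2, 583--602.

Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25, 790--809.

van der Laan, M. J. (2014). Causal inference for a population of causally connected units. \emph{J. Causal Inference} 2, 13--74.

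\endgroup
\end{document}
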